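\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbf P}}
\newcommand\Psym{{\mathbf P}_{\!\mathrm{sym}}}
\newcommand\SN{{\mathcal S^N}}
\newcommand\EE{{\mathcal E}}
\newcommand\nS{\nabla_{\!\mathcal S}}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ps}[2]{\langle#1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of propagation of chaos for the Landau equation]{A short proof of uniform propagation of chaos for the Landau equation with Maxwellian molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Carrapatoso's theorem on the conservative particle system for the homogeneous Landau equation with Maxwellian molecules: chaos and entropic chaos propagate uniformly in time, and the system relaxes to equilibrium uniformly in the number $N$ of particles. The proof rests on one weighted estimate of the Fisher information and one coupling with independent particles. It works in every dimension $d\ge2$, needs four moments, and gives the rates $(\log N/N)^{1/4}$ and $e^{-\lambda t}$.
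\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kac \cite{Kac} suggested studying a homogeneous kinetic equation through a Markov process of $N$ colliding velocities. His program raises two questions. Does the law $F^N_t$ of the process stay close to $f_t^{\otimes N}$, where $f_t$ solves the kinetic equation? Does it approach equilibrium at a speed independent of $N$?

For the Landau equation with Maxwellian molecules, Carrapatoso \cite{Ca16} answered both questions positively, in Wasserstein distance and in entropy. The purpose of this paper is to prove his theorem by a short and direct argument.

\subsection{Known results}
On finite time intervals, and for particle systems that are not conservative, rates of convergence are due to Fontbona, Gu\'erin and M\'el\'eard \cite{FGM}, to Fournier \cite{Fo} and, in relative entropy, to Carrillo, Feng, Guo, Jabin and Wang \cite{CFGJW}.

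The proof in \cite{Ca16} extends the semigroup method of Mischler and Mouhot \cite{MM} to second order. It differentiates the nonlinear flow twice in spaces of measures, obtains the required bounds from the Boltzmann equation through the grazing limit, and then applies the theory of chaotic measures of \cite{HM,Ca15}.

The closest later work is that of Fournier and Guillin \cite{FG}. For $d=3$ and data with all moments, they bound the mean squared distance $W_2^2$ between the empirical measure and $f_t$, uniformly in time, with a rate close to $N^{-1/3}$. They couple the particles with dependent nonlinear processes, and use a second coupling to make some of these independent. Large times are handled by an argument of Rousset \cite{Ro}, which needs $d\ge3$ and gives algebraic relaxation. Their theorem does not cover entropic chaos.

Recently Feng, Liu and Wang \cite{FLW} proved that $N^{-1}H(F^N_t|f_t^{\otimes N})\le C_\varepsilon N^{-1/2+\varepsilon}$ uniformly in time, for $d=3$ and tensorized data. This is a stronger kind of convergence than the one studied here. Its hypotheses include a Gaussian upper bound on $f_0$ and pointwise bounds on three derivatives of $\log f_0$.

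\subsection{Main results}
Fix $d\ge2$. We write $\PP$ for probability measures, $\Psym$ for those invariant under permutations of the particles, and $\PP_k$ for those with finite moment $M_k(f)=\int|v|^kf$. The marginal of $F^N$ on the first $\ell$ particles is $\Pi_\ell F^N$, and $F^N$ is $f$-chaotic if $\Pi_\ell F^N\to f^{\otimes\ell}$ weakly for each $\ell$. On $\R^{dN}$ the distance $W_2$ is built on the Euclidean norm, and $W_1$ on $\sum_i|v_i-w_i|$. Thus
\begin{equation}\label{eq:W1W2}
W_1/N\le W_2/\sqrt N,\qquad W_2(f^{\otimes N},g^{\otimes N})=\sqrt N\,W_2(f,g).
\end{equation}
For $N\ge2$ and $\EE>0$, let $\gamma^N$ be the uniform probability measure on Boltzmann's sphere
\[
\SN=\Big\{V=(v_1,\dots,v_N)\in\R^{dN}:\ \sum_iv_i=0,\ \sum_i|v_i|^2=N\EE\Big\},
\]
and let $\gamma$ be the centred isotropic Gaussian on $\R^d$ with energy $M_2(\gamma)=\EE$. The relative entropy and Fisher information of $F=h\mu$ are
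\[
H(F|\mu)=\int h\log h\,d\mu,\qquad I(F|\mu)=4\int|\nabla\sqrt h|^2\,d\mu ,
\]
with the tangential gradient $\nS$ when $\mu=\gamma^N$. Both are $+\infty$ if $F$ has no density.

\subsubsection*{Initial data}
Given a density $f_0$ with zero momentum and energy $\EE$, the particles start from the conditioned tensor product
\begin{equation}\label{eq:data}
F^N_0=\frac{f_0^{\otimes N}\,\gamma^N}{\int f_0^{\otimes N}\,d\gamma^N}.
\end{equation}
For small $N$ this formula may be meaningless: when $N=2$, for instance, $f_0(v)f_0(-v)$ can vanish identically. Below, ``all $N$'' means all $N\ge2$ for which \eqref{eq:data} is defined and, in part (2), has finite entropy. These conditions are necessary for the statements at $t=0$, and we shall prove that they hold for every large $N$.

\begin{thm}\label{thm:main}
Let $f_0\in\PP_4(\R^d)$ have zero momentum and energy $\EE$. Let $f_t$ solve the Landau equation \eqref{eq:landau} with datum $f_0$, and let $F^N_t$ solve the master equation \eqref{eq:master} with datum \eqref{eq:data}. The following hold for all $N$ and all $t\ge0$, with $C=C(f_0)$ and $\lambda=\lambda(d)>0$.
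\begin{enumerate}[(1)]
\item If $f_0\in L^p(\R^d)$ for some $p>1$, then
\[
\frac{W_1(F^N_t,f_t^{\otimes N})}N\le C\Big(\frac{\log N}N\Big)^{1/4},
\qquad
\frac{W_1(F^N_t,\gamma^N)}N\le Ce^{-\lambda t}.
\]
\item If $I(f_0|\gamma)<\infty$, then
\[
\Big|\frac{H(F^N_t|\gamma^N)}N-H(f_t|\gamma)\Big|\le C\Big(\frac{\log N}N\Big)^{1/4},
\qquad
\frac{H(F^N_t|\gamma^N)}N\le Ce^{-\lambda t}.
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{Ca16}, whose precise hypotheses are given in Theorems 4.2 and 5.3 of that paper. They are the ones above, with $\PP_6$ in place of $\PP_4$. The decay in time obtained there is polynomial, and the exponents of $N$ are below $9/[(7d+6)^2(d+9)]$, which is $1/972$ for $d=3$.

\subsection{Strategy}
The generator of the particle system is a sum of squares of infinitesimal rotations. This structure is familiar from \cite{Vi98,GS,CG}. For Maxwellian molecules it means that $V_t=R_tV_0$, where $R_t$ is a random rotation of $\R^{dN}$ independent of $V_0$. We use this fact twice.

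First, it makes the density of Fisher information a subsolution of the master equation. The entropy production controls this density except near collinear configurations, in analogy with an inequality of Desvillettes and Villani \cite{DV} for the limit equation. One explicit weight removes the degeneracy and gives exponential relaxation for every $N$. Time-dependent weights are a standard device for hypoelliptic equations, see \cite{He}.

Second, a flow of rotations does not amplify errors. We show that $N$ independent Landau processes solve the particle equation up to an error of order one in $\R^{dN}$, so that $W_2(F^N_t,f_t^{\otimes N})$ grows at most linearly in time. Coupling through square roots of diffusion matrices comes from \cite{Fo,FG}. Here we take the square root of the whole $dN\times dN$ matrix. For this reason no second coupling, no moment bound for the particles and no estimate on empirical measures is needed. After a time of order $\log N$ relaxation takes over, an interpolation also used in \cite{FLW}.

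These two steps, Lemmas \ref{lem:reg} and \ref{lem:coupling}, are the ones we have not found in earlier work. The rest adapts known ideas. The initial data are treated with the local limit theorem, as in \cite{CCLLV,Ca15}, and with Marton's coupling \cite{Ma}. Entropic chaos comes from the HWI inequality, as in \cite{HM,Ca15}. We pass between $\SN$ and $\R^{dN}$ by radial rescaling, as in \cite{FG,CT}.

Apart from standard calculus and probability, we quote only the well-posedness of the limit equation and the four classical results of Section \ref{ssec:tools}. None of them concerns the particle dynamics.

\subsection{Organisation of the paper}
Section \ref{sec:model} sets up the two equations. Section \ref{sec:relax} treats relaxation, Section \ref{sec:chaos} propagation of chaos, and Section \ref{sec:ent} entropic chaos, which completes the proof of Theorem \ref{thm:main}. Section \ref{sec:other} is a complement, in which we also recover the two statements of \cite{Ca16} about general initial data.

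\section{The Landau model}\label{sec:model}

Both equations are invariant under translations and dilations of the velocities, so we take $\EE=d$. For matrices, $A:B=\tr(A^{\mathsf T}B)$ and $|A|^2=A:A$. Constants $C$ never depend on $N$ or $t$.

The collision matrix is $a(z)=|z|^2\Id-z\otimes z$; a constant factor in $a$ would only change the unit of time. For $1\le\alpha<\beta\le d$ let $J_{\alpha\beta}=e_\beta\otimes e_\alpha-e_\alpha\otimes e_\beta$, and write $z\wedge\xi=(J_{\alpha\beta}z\cdot\xi)_{\alpha<\beta}$. Then
\begin{gather*}
a(z)=\sum_{\alpha<\beta}J_{\alpha\beta}z\otimes J_{\alpha\beta}z,\qquad
\sum_{\alpha<\beta}J_{\alpha\beta}^2=-(d-1)\Id,\\
(x\wedge y)\cdot(x'\wedge y')=(x\cdot x')(y\cdot y')-(x\cdot y')(y\cdot x').
\end{gather*}

\subsection{Limit equation}
The homogeneous Landau equation is
\begin{equation}\label{eq:landau}
\partial_tf=\nabla\cdot\int a(v-v_*)\big(f(v_*)\nabla f(v)-f(v)\nabla f(v_*)\big)\,dv_* .
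\end{equation}
For $f_0\in\PP_2(\R^d)$ it has a unique weak solution, which conserves momentum and energy \cite{Vi98,Gu02,Gu03}.

If $f$ has zero momentum and covariance $T=\int v\otimes v\,f$, then $a*f=a+\bar T$, where $\bar T=(\tr T)\Id-T\ge0$. With $T_t$ the covariance of $f_t$, the weak form of \eqref{eq:landau} is therefore
\[
\frac d{dt}\ps{f_t}\phi=\ps{f_t}{L_{T_t}\phi},\qquad
L_T\phi=(a(v)+\bar T):\nabla^2\phi-2(d-1)\,v\cdot\nabla\phi .
\]
For such $f$ and $T$ one computes
\begin{equation}\label{eq:moments}
\ps f{L_T(v\otimes v)}=4(\tr T)\Id-4dT,\qquad
L_T|v|^4\le C(\tr T)|v|^2-4(d-1)|v|^4 .
\end{equation}
Hence $T_t=\Id+e^{-4dt}(T_0-\Id)$ and the equation is linear, as observed in \cite{Vi98}.

Suppose that $f_0\in\PP_4$ is not carried by a line. Then $\bar T_0>0$, and so
\begin{equation}\label{eq:elliptic}
a*f_t\ge\bar T_t\ge\kappa\,\Id\qquad\text{for some $\kappa>0$ and all $t\ge0$.}
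\end{equation}
The stochastic equation
\begin{equation}\label{eq:sdeY}
dy_t=\sqrt2\,\big(a(y_t)+\bar T_t\big)^{1/2}dB_t-2(d-1)y_t\,dt,\qquad y_0\sim f_0,
\end{equation}
then has locally Lipschitz coefficients of linear growth. Its solution is centred and has covariance $T_t$. Its law thus solves \eqref{eq:landau} and equals $f_t$. By It\^o's formula and \eqref{eq:moments}, $\sup_tM_4(f_t)<\infty$.

\subsection{Master equation}
The master equation of \cite{Ca16} is
\begin{equation}\label{eq:master}
\frac d{dt}\ps{F^N_t}\phi=\ps{F^N_t}{G^N\phi},\qquad
G^N=\frac1N\sum_{i<j}(\nabla_i-\nabla_j)\cdot a(v_i-v_j)(\nabla_i-\nabla_j).
\end{equation}
For $k=(i,j,\alpha,\beta)$ with $i<j$ and $\alpha<\beta$, set
\[
X_k=N^{-1/2}J_{\alpha\beta}(v_i-v_j)\cdot(\nabla_i-\nabla_j)=\Omega_kV\cdot\nabla .
\]
The matrix $\Omega_k$ is the Kronecker product of $N^{-1/2}(e_i-e_j)(e_i-e_j)^{\mathsf T}$ and $J_{\alpha\beta}$, so it is antisymmetric. We have
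\[
G^N=\sum_kX_k^2,\qquad\sum_k\Omega_k^2=-2(d-1)P,
\]
where $P$ is the orthogonal projection onto $\{\sum_iv_i=0\}$. We write $\Gamma(\phi)=\sum_k(X_k\phi)^2$.

Let $\Sigma(V)$ be the matrix with columns $\Omega_kV$. The diffusion with generator $G^N$, whose law is $F^N_t$, solves the linear equation
\begin{equation}\label{eq:sdeV}
dV_t=\sqrt2\,\Sigma(V_t)\,dB_t-2(d-1)PV_t\,dt=\sqrt2\sum_k\Omega_kV_t\circ dB^k_t .
\end{equation}
The Stratonovich form shows that $V_t=R_tV_0$, with $R_t$ an orthogonal matrix independent of $V_0$. It fixes $\ker P$ pointwise, so it preserves $\SN$ and $\gamma^N$. Each $X_k$ is tangent to $\SN$ and antisymmetric in $L^2(\gamma^N)$, hence $G^N$ is symmetric.

The norm of $\Sigma$ and the $d\times d$ blocks of $A=\Sigma\Sigma^{\mathsf T}$ are
\begin{equation}\label{eq:A}
|\Sigma(V)|^2=2(d-1)|PV|^2,\quad A_{ii}=\frac1N\sum_ja(v_i-v_j),\quad A_{ij}=-\frac1Na(v_i-v_j)\ \ (i\ne j).
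\end{equation}
In particular, with $\mu_V=\frac1N\sum_i\delta_{v_i}$ and $T(V)=\frac1N\sum_iv_i\otimes v_i$,
\begin{equation}\label{eq:empirical}
G^N\ps{\mu_V}\phi=\ps{\mu_V}{L_{T(V)}\phi}\qquad\text{whenever }PV=V.
\end{equation}

\begin{lemma}\label{lem:rot}
\begin{enumerate}[(i)]
\item The distance $W_2$ between two solutions of \eqref{eq:master} is non-increasing.
\item For a solution on $\SN$, $H(F^N_t|\gamma^N)$ and $I(F^N_t|\gamma^N)$ are non-increasing.
\item If $F^N_0=h_0\gamma^N$ with $h_0$ smooth and positive, then $F^N_t=h_t\gamma^N$ with $h_t$ smooth and positive, and $g_t=|\nS h_t|^2/h_t$ satisfies $\partial_tg_t\le G^Ng_t$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rot}]
For (i), apply the same rotation to both members of an optimal coupling. For (ii), $F^N_t$ is an average of rotations of $F^N_0$, and both functionals are convex, lower semicontinuous and invariant under rotations.

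For (iii), the symmetry of $G^N$ gives $h_{t+s}=\E[h_t\circ R_s]$. Since $(x,\xi)\mapsto|\xi|^2/x$ is convex and $R_s$ is an isometry, $g_{t+s}\le\E[g_t\circ R_s]$. There is equality at $s=0$, where we differentiate.
\end{proof}

\subsection{Classical tools}\label{ssec:tools}\leavevmode

\smallskip\noindent{\bf (T1)} On an $m$-dimensional sphere of radius $r$, $m\ge1$, the uniform probability measure satisfies the logarithmic Sobolev inequality $H\le\frac{r^2}{2m}I$ \cite[Section 5.7]{BGL}, and hence Talagrand's inequality $W_2^2\le\frac{2r^2}mH$ \cite{OV}. For $\SN$ we have $r^2/m=dN/(dN-d-1)\le4$, so
\[
H(F|\gamma^N)\le2I(F|\gamma^N),\qquad W_2^2(F,\gamma^N)\le8H(F|\gamma^N).
\]

\noindent{\bf (T2)} The HWI inequality \cite{OV}, \cite[Corollary 20.13]{Vi09}: for $F,F'\in\PP_2(\R^{dN})$ with $I(F|\gamma^{\otimes N})<\infty$,
\[
H(F|\gamma^{\otimes N})\le H(F'|\gamma^{\otimes N})+W_2(F,F')\,I(F|\gamma^{\otimes N})^{1/2}.
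\]

\noindent{\bf (T3)} Strichartz's inequality \cite{St}: the map sending $f$ to the function
\[
(\eta,\tau)\mapsto\int e^{i\eta\cdot v+i\tau|v|^2}f(v)\,dv
\]
is bounded from $L^2(\R^d)$ to $L^{2+4/d}(\R^{d+1})$.

\smallskip\noindent{\bf (T4)} The local limit theorem \cite[Theorem 19.1]{BR}: consider i.i.d.\ centred random vectors with finite nonsingular covariance, whose characteristic function is in $L^s$ for some $s<\infty$. For large $n$, the sum of $n$ of them divided by $\sqrt n$ has a bounded continuous density, which converges uniformly to the Gaussian density with that covariance.

\section{Relaxation to equilibrium}\label{sec:relax}

In this section constants depend only on $d$.

\begin{thm}\label{thm:relax}
There are $C,\lambda>0$ such that, for all $N\ge2$, $F^N_0\in\PP(\SN)$ and $t\ge0$,
\[
H(F^N_t|\gamma^N)\le Ce^{-\lambda t}H(F^N_0|\gamma^N),\qquad W_2(F^N_t,\gamma^N)\le C\sqrt N\,e^{-\lambda t}.
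\]
\end{thm}

\subsection{Collinear configurations}
On $\SN$ the matrix $T=T(V)$ has trace $d$. The function
\[
q=d^2-|T|^2=\tr(T\bar T)\in[0,d^2]
\]
vanishes exactly when all the velocities are collinear. The next lemma says that $G^N$ is elliptic away from this set, and that it pushes the process out of it.

\begin{lemma}\label{lem:q}
For $N\ge3$ and any smooth function $\phi$ on $\SN$,
\[
\mathrm{(a)}\ \ q\,|\nS\phi|^2\le2d\,\Gamma(\phi),\qquad
\mathrm{(b)}\ \ G^Nq\ge2-8d\,q,\qquad
\mathrm{(c)}\ \ \Gamma(q)\le32d^2q .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:q}]
(a) The tangent vector $\xi=\nS\phi$ satisfies $\sum_i\xi_i=0$ and $\sum_iv_i\cdot\xi_i=0$. We have
\[
\Gamma(\phi)=\frac1{2N}\sum_{i,j}|(v_i-v_j)\wedge(\xi_i-\xi_j)|^2=\frac1{2N}\sum_{i,j}|x_{ij}-y_{ij}|^2,
\]
with $x_{ij}=v_i\wedge\xi_i+v_j\wedge\xi_j$ and $y_{ij}=v_i\wedge\xi_j+v_j\wedge\xi_i$. The rows and columns of $(y_{ij})$ sum to zero, so $\sum_{i,j}x_{ij}\cdot y_{ij}=0$. Therefore
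\[
\Gamma(\phi)\ge\frac1{2N}\sum_{i,j}|y_{ij}|^2
=\sum_i\bar T\xi_i\cdot\xi_i+\frac1N\Big|\sum_iv_i\otimes\xi_i\Big|^2-\frac1N\Big(\sum_iv_i\cdot\xi_i\Big)^2\ge(d-\theta)|\xi|^2,
\]
where $\theta$ is the largest eigenvalue of $T$. Finally $q\le d^2-\theta^2\le2d(d-\theta)$.

(b) Write $z_{ij}=v_i-v_j$. Since $J_{\alpha\beta}z\perp z$,
\begin{equation}\label{eq:XT}
X_kT=\frac{J_{\alpha\beta}z_{ij}\otimes z_{ij}+z_{ij}\otimes J_{\alpha\beta}z_{ij}}{N^{3/2}},\qquad
\sum_k|X_kT|^2=\frac{d-1}{N^3}\sum_{i,j}|z_{ij}|^4 .
\end{equation}
From $|v_i|^2=|\sum_{j\ne i}v_j|^2\le(N-1)(dN-|v_i|^2)$ we get $|v_i|^2\le d(N-1)$. Hence
\[
\sum_{i,j}|z_{ij}|^4=2N\sum_i|v_i|^4+2d^2N^2+4N^2|T|^2\le d^2N^2(2N+4).
\]
By \eqref{eq:empirical} and \eqref{eq:moments}, $G^NT=-4d(T-\Id)$. Thus
\[
G^Nq=8d(|T|^2-d)-2\sum_k|X_kT|^2\ge4d^2(d-1)\Big(1-\frac2N\Big)-8d\,q\ge2-8d\,q .
\]

(c) As $X_kT$ is traceless, $X_kq=2\bar T:X_kT=4N^{-3/2}J_{\alpha\beta}z_{ij}\cdot\bar Tz_{ij}$. Using $|z_{ij}|^2\le2dN$ and $\sum_{i<j}z_{ij}\otimes z_{ij}=N^2T$, we find
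\[
\Gamma(q)\le\frac{16}{N^3}\sum_{i<j}|z_{ij}|^2|\bar Tz_{ij}|^2\le32d\,\tr(T\bar T^2)\le32d^2q.\qedhere
\]
\end{proof}

\subsection{From entropy to Fisher information}

\begin{lemma}\label{lem:reg}
For each $t>0$ there is $K_t>0$, depending only on $t$ and $d$, such that for all $N\ge2$ and $F^N_0\in\PP(\SN)$,
\[
I(F^N_t|\gamma^N)+K_tH(F^N_t|\gamma^N)\le K_tH(F^N_0|\gamma^N).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Smoothing $F^N_0$ by the heat flow of the sphere does not increase the right-hand side, and the left-hand side is lower semicontinuous. We may therefore work in the setting of Lemma \ref{lem:rot}(iii).

Let $N\ge3$ and $w_s=s^2e^{-q/s}$. By (b) and (c), for $0<s\le t$,
\[
\partial_sw_s+G^Nw_s=\big(2s+q-s\,G^Nq+\Gamma(q)\big)e^{-q/s}\le c_t\,q,\qquad c_t=1+8dt+32d^2 .
\]
Lemma \ref{lem:rot}(iii), the symmetry of $G^N$ and (a) now give
\begin{align*}
\frac d{ds}\int w_sg_s\,d\gamma^N&\le\int(\partial_sw_s+G^Nw_s)\,g_s\,d\gamma^N\\
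&\le2d\,c_t\int\frac{\Gamma(h_s)}{h_s}\,d\gamma^N=-2d\,c_t\,\frac d{ds}H(F^N_s|\gamma^N).
\end{align*}
We integrate over $(0,t)$, using that $w_s\le s^2$ and $w_t\ge t^2e^{-d^2/t}$.

If $N=2$, then $v_2=-v_1$ and $\xi_2=-\xi_1\perp v_1$, so $\Gamma(\phi)=4d|\nS\phi|^2$. The same argument applies with $w_s=s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:relax}}
By (T1) and Lemma \ref{lem:reg},
\[
(\tfrac12+K_1)\,H(F^N_1|\gamma^N)\le K_1H(F^N_0|\gamma^N).
\]
Iteration and the monotonicity of $H$ give the first estimate.

For the second, let $0<\delta\le1$. Define $F^{N,\delta}_0$ by moving $V\sim F^N_0$ to a uniform point of the cap $\{W\in\SN:|W-V|\le\delta\sqrt{dN}\}$. By the usual volume bound, the sphere is covered by at most $(3/\delta)^{dN}$ such caps. Hence the density of $F^{N,\delta}_0$ is at most $(3/\delta)^{dN}$, and its entropy is at most $dN\log(3/\delta)$. Lemma \ref{lem:rot}(i), (T1) and the first estimate yield
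\[
W_2(F^N_t,\gamma^N)\le\delta\sqrt{dN}+W_2(F^{N,\delta}_t,\gamma^N)\le\delta\sqrt{dN}+C\big(Ne^{-\lambda t}\log(3/\delta)\big)^{1/2}.
\]
Take $\delta=e^{-t}$ and decrease $\lambda$.\qed

\section{Propagation of chaos}\label{sec:chaos}

From now on constants may depend on $f_0$.

\begin{thm}\label{thm:chaos}
Let $f_0\in\PP_4(\R^d)$ have zero momentum and energy $d$, and suppose that it is not carried by a line. Then, for all $N\ge2$ and $F^N_0\in\PP_2(\R^{dN})$,
\[
\sup_{t\ge0}W_2(F^N_t,f_t^{\otimes N})\le W_2(F^N_0,f_0^{\otimes N})+C\log N .
\]
\end{thm}

\subsection{Coupling with independent particles}

\begin{lemma}\label{lem:coupling}
Under the hypotheses of Theorem \ref{thm:chaos},
\[
W_2(F^N_t,f_t^{\otimes N})\le W_2(F^N_0,f_0^{\otimes N})+C(1+t).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
Let $(V_0,Y_0)$ be an optimal coupling of $F^N_0$ and $f_0^{\otimes N}$. Let the components of $Y=(y_1,\dots,y_N)$ solve \eqref{eq:sdeY} with independent Brownian motions, also independent of $(V_0,Y_0)$. Then $Y_t\sim f_t^{\otimes N}$ and
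\[
dY_t=\sqrt2\,\bar A_t^{1/2}\,dB'_t-2(d-1)Y_t\,dt,
\]
where $\bar A_t$ is block diagonal with blocks $(a*f_t)(y_i)$. Put $A_t=A(Y_t)$.

\smallskip\noindent{\it Step 1. The diffusion matrices are close.}
By \eqref{eq:A},
\[
\E|A_t-\bar A_t|^2=\frac1N\,\E\Big|\sum_{j=1}^N\big(a(y_1-y_j)-(a*f_t)(y_1)\big)\Big|^2+\frac{N-1}N\,\E|a(y_1-y_2)|^2 .
\]
Given $y_1$, the terms with $j\ge2$ are independent and centred. The right-hand side is thus at most $CM_4(f_t)\le C$.

If $e$ and $\bar e$ are eigenvectors of $A_t$ and $\bar A_t$, with eigenvalues $\theta$ and $\bar\theta$, then
\[
e\cdot(A_t-\bar A_t)\bar e=(\theta^{1/2}+\bar\theta^{1/2})\;e\cdot(A_t^{1/2}-\bar A_t^{1/2})\bar e .
\]
By \eqref{eq:elliptic}, $\bar\theta\ge\kappa$. Summing the squares over two orthonormal eigenbases gives
\begin{equation}\label{eq:roots}
\E|A_t^{1/2}-\bar A_t^{1/2}|^2\le\kappa^{-1}\E|A_t-\bar A_t|^2\le C.
\end{equation}

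\noindent{\it Step 2. Choice of the noise.}
After adding zero columns to $\Sigma$ if necessary, take a measurable polar decomposition $\Sigma(Y_t)=A_t^{1/2}U_t$ with $U_tU_t^{\mathsf T}=\Id$. With a further independent Brownian motion $B''$, set
\[
dB_t=U_t^{\mathsf T}dB'_t+(\Id-U_t^{\mathsf T}U_t)\,dB''_t .
\]
By L\'evy's theorem $B$ is a Brownian motion in the joint filtration, and $U_t\,dB_t=dB'_t$. Hence
\[
dY_t=\sqrt2\,\big(\Sigma(Y_t)-E_t\big)dB_t-2(d-1)Y_t\,dt,\qquad E_t=(A_t^{1/2}-\bar A_t^{1/2})U_t,
\]
and $\E|E_t|^2\le C$ by \eqref{eq:roots}. Let $V_t$ solve \eqref{eq:sdeV} with this $B$, so that $V_t\sim F^N_t$.

\smallskip\noindent{\it Step 3. Growth of the distance.}
Since $\Sigma$ is linear, $Z=V-Y$ satisfies
\[
dZ_t=\sqrt2\,\big(\Sigma(Z_t)+E_t\big)dB_t-2(d-1)PZ_t\,dt+2(d-1)(Y_t-PY_t)\,dt .
\]
Let $u(t)=\E|Z_t|^2$. In It\^o's formula the terms quadratic in $Z$ cancel, by \eqref{eq:A}. As $\E|Y_t-PY_t|^2=d$, what remains is
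\[
u'(t)=\E\big[4\,\Sigma(Z_t):E_t+2|E_t|^2+4(d-1)Z_t\cdot(Y_t-PY_t)\big]\le C\sqrt{1+u(t)} .
\]
Therefore $\sqrt{1+u(t)}\le\sqrt{1+u(0)}+Ct$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:chaos}}
Define $\pi:\R^{dN}\to\SN$ by $\pi(Y)=\sqrt{dN}\,PY/|PY|$, with an arbitrary value when $PY=0$. Then
\[
|Y-\pi(Y)|\le2|Y-PY|+\big||Y|^2-dN\big|/\sqrt{dN}.
\]
Consequently, if $f\in\PP_4$ has zero momentum and energy $d$,
\begin{equation}\label{eq:pi}
\E|Y-\pi(Y)|^2\le8d+2M_4(f)/d\qquad\text{for }Y\sim f^{\otimes N}.
\end{equation}
The choice $f=\gamma$ shows that $W_2(\gamma^N,\gamma^{\otimes N})\le C$.

By Lemma \ref{lem:rot}(i) and \eqref{eq:pi}, it is enough to prove $W_2(F^N_t,f_t^{\otimes N})\le C\log N$ when $F^N_0$ is the image of $f_0^{\otimes N}$ under $\pi$. In this case Lemma \ref{lem:coupling} and Theorem \ref{thm:relax} give
\[
W_2(F^N_t,f_t^{\otimes N})\le C(1+t),\qquad W_2(F^N_t,\gamma^{\otimes N})\le C+C\sqrt Ne^{-\lambda t}.
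\]
The first bound settles the times $t\le\lambda^{-1}\log N$. Adding the two bounds, dividing by $\sqrt N$ and letting $N\to\infty$, we get $W_2(f_t,\gamma)\le Ce^{-\lambda t}$. The second bound then implies $W_2(F^N_t,f_t^{\otimes N})\le C+C\sqrt Ne^{-\lambda t}$, which settles the remaining times.\qed

\subsection{The conditioned tensor product}

\begin{lemma}\label{lem:data}
Let $f_0\in\PP_4\cap L^p(\R^d)$, $p>1$, have zero momentum and energy $d$. For all large $N$ the measure \eqref{eq:data} is well defined, and
\[
W_2^2(F^N_0,f_0^{\otimes N})\le C\sqrt{N\log N},\qquad I(F^N_0|\gamma^N)\le CN\,I(f_0|\gamma).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:data}]
{\it Step 1. Marginals.}
Let $\Psi_n(V)=\sum_{i\le n}(v_i,|v_i|^2)\in\R^{d+1}$. For $n\ge2$, let $\sigma^n_x=\delta(x-\Psi_n(V))\,dV$ be the surface measure of the sphere $\{\Psi_n=x\}$ divided by the Jacobian of $\Psi_n$. We set $\sigma^n_x=0$ if this sphere is empty or a point. The Jacobian is constant on the sphere, so $\gamma^N$ is a multiple of $\sigma^N_{x_N}$, where $x_N=(0,dN)$. Taking $\Psi_n(W)$ and angular variables as coordinates for $W\in\R^{dn}$, we have for every $x$
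\begin{equation}\label{eq:fubini}
\sigma_x^{j+n}(dV,dW)=dV\,\sigma^n_{x-\Psi_j(V)}(dW).
\end{equation}

By the coarea formula, $u_n(x)=\int f_0^{\otimes n}d\sigma^n_x$ is a density of $\Psi_n$ under $f_0^{\otimes n}$. Under $f_0$ the vector $(v,|v|^2)$ has mean $(0,d)$ and finite covariance, which is nonsingular because $f_0$ is a density. We may assume $p\le2$. Interpolation between (T3) and the trivial bound $L^1\to L^\infty$ shows that the characteristic function of this vector is in some $L^s$, $s<\infty$. Thus (T4) applies.

By \eqref{eq:fubini}, $u_{n+2}=u_2*u_n$ at every point. For large $n$ this is the convolution of an integrable function and an essentially bounded one, so it is the continuous version of the density. Hence there is $m\ge2$ such that
\[
\sup_xu_n(x)\le Cn^{-(d+1)/2},\qquad u_n(x_n)\ge C^{-1}n^{-(d+1)/2}\qquad(n\ge m).
\]
So \eqref{eq:data} is well defined for $N>m$. For $m\le n<N$, \eqref{eq:fubini} gives
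\[
\Pi_{N-n}F^N_0=\frac{u_n(x_N-\Psi_{N-n})}{u_N(x_N)}\,f_0^{\otimes(N-n)}\le C\Big(\frac Nn\Big)^{(d+1)/2}f_0^{\otimes(N-n)} .
\]
The choices $n=N-1$ and $n=m$ yield
\begin{equation}\label{eq:marginals}
\Pi_1F^N_0\le Cf_0,\qquad H\big(\Pi_{N-m}F^N_0\,\big|\,f_0^{\otimes(N-m)}\big)\le C\log N .
\end{equation}

\noindent{\it Step 2. Wasserstein distance.}
Let $\mu$ be a probability density on $\R^d$. Leave in place the mass common to $\mu$ and $f_0$, then use the Cauchy--Schwarz inequality and $\int(\sqrt\mu-\sqrt{f_0})^2\le H(\mu|f_0)$. This gives
\[
W_2^2(\mu,f_0)\le2\int|v|^2|\mu-f_0|\le C\big(M_4(\mu)+M_4(f_0)\big)^{1/2}H(\mu|f_0)^{1/2}.
\]
Let $\mu_i$ be the conditional law of $v_i$ given $v_1,\dots,v_{i-1}$ under $F^N_0$. Following Marton, draw the pairs $(v_i,y_i)$ successively, each from an optimal coupling of $\mu_i$ and $f_0$. The result is a coupling of $F^N_0$ and $f_0^{\otimes N}$.

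By \eqref{eq:marginals} and the chain rule for entropy, $\E M_4(\mu_i)\le C$ and $\sum_{i\le N-m}\E H(\mu_i|f_0)\le C\log N$. The Cauchy--Schwarz inequality bounds the cost of the first $N-m$ pairs by $C\sqrt{N\log N}$. Each of the last $m$ pairs costs at most $4d$.

\smallskip\noindent{\it Step 3. Fisher information.}
Assume $I(f_0|\gamma)<\infty$. Since $\gamma^{\otimes N}$ is constant on $\SN$, the density of $F^N_0$ is proportional to $(f_0/\gamma)^{\otimes N}$. A tangential gradient is no longer than the full gradient, so \eqref{eq:marginals} gives
\[
I(F^N_0|\gamma^N)\le N\int\Big|\nabla\log\frac{f_0}\gamma\Big|^2\,\Pi_1F^N_0\le CN\,I(f_0|\gamma).
\]
To justify the differentiation, note that $\rho=\sqrt{f_0/\gamma}\in H^1_{\rm loc}$ and that $\Pi_1\gamma^N$ has a bounded, compactly supported density for $N\ge3$. Each $\rho(v_i)$ is therefore in $H^1(\SN)$. One differentiates $\prod_i\min(\rho(v_i),L)$ and lets $L\to\infty$.
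\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
For large $N$, the first estimate follows from \eqref{eq:W1W2}, Theorem \ref{thm:chaos} and Lemma \ref{lem:data}. For the other values it follows from $W_2(F^N_t,f_t^{\otimes N})\le2\sqrt{dN}$. The second estimate follows from \eqref{eq:W1W2} and Theorem \ref{thm:relax}.
\end{proof}

\section{Entropic chaos}\label{sec:ent}

We extend a measure on $\SN$ to $\R^{dN}$ without changing its relative entropy, and compare it there with the tensor product.

\begin{lemma}\label{lem:ent}
Let $f\in\PP_2(\R^d)$, and let $F^N\in\Psym(\SN)$ be given for $N\ge N_0\ge3$. Assume that $I(F^N|\gamma^N)\le KN$ and $W_2(F^N,f^{\otimes N})=o(\sqrt N)$. Then, for $N\ge N_0$ and with $C=C(d)$,
\[
\Big|\frac{H(F^N|\gamma^N)}N-H(f|\gamma)\Big|\le\sqrt{3K}\;\frac{W_2(F^N,f^{\otimes N})+C}{\sqrt N}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ent}]
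Write $F^N=h\gamma^N$ and set $\widetilde F^N=(h\circ\pi)\gamma^{\otimes N}$. Under $\gamma^{\otimes N}$ the variables $Y-PY$, $|PY|$ and $\pi(Y)$ are independent, and $\pi(Y)\sim\gamma^N$. Passing to $\widetilde F^N$ changes only the law of the third one, which becomes $F^N$. Since $|Y-\pi(Y)|$ is a function of the first two, \eqref{eq:pi} gives $W_2(\widetilde F^N,F^N)\le C$.

Moreover $|\nabla(h\circ\pi)|=\sqrt{dN}\,|PY|^{-1}|\nS h|\circ\pi$, and $|PY|^2$ has a $\chi^2$ law with $dN-d$ degrees of freedom. Hence
\[
H(\widetilde F^N|\gamma^{\otimes N})=H(F^N|\gamma^N),\qquad
I(\widetilde F^N|\gamma^{\otimes N})=\frac{dN}{dN-d-2}\,I(F^N|\gamma^N)\le3KN .
\]
By symmetry and Jensen's inequality, $I(\Pi_1\widetilde F^N|\gamma)\le3K$. By symmetry again,
\[
W_2(\Pi_1\widetilde F^N,f)\le N^{-1/2}\,W_2(\widetilde F^N,f^{\otimes N})\longrightarrow0 .
\]
Lower semicontinuity gives $I(f|\gamma)\le3K$, that is, $I(f^{\otimes N}|\gamma^{\otimes N})\le3KN$.

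The entropies of $\widetilde F^N$ and $f^{\otimes N}$ are finite, by (T2) with $F'=\gamma^{\otimes N}$. Applying (T2) to these two measures, in both orders, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Here $\sqrt{f_0}\in H^1(\R^d)$, so $f_0\in L^p$ for some $p>1$ by Sobolev's inequality. Lemmas \ref{lem:data} and \ref{lem:rot}(ii) provide $K$ and $N_0\ge3$ such that $I(F^N_t|\gamma^N)\le KN$ for all $t\ge0$ and $N\ge N_0$. By Theorem \ref{thm:chaos} and Lemma \ref{lem:data}, $W_2(F^N_t,f_t^{\otimes N})\le C(N\log N)^{1/4}$. Lemma \ref{lem:ent} now gives the first estimate for $N\ge N_0$. By (T1), $H(F^N_0|\gamma^N)\le2KN$, and Theorem \ref{thm:relax} gives the second.

In particular $H(f_t|\gamma)$ is bounded in time. Since Theorem \ref{thm:relax} holds for every $N\ge2$, enlarging $C$ covers the finitely many $N<N_0$ with $H(F^N_0|\gamma^N)<\infty$.
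\end{proof}

\section{Other initial data}\label{sec:other}

This section is not needed for Theorem \ref{thm:main}. It recovers Theorems 5.3(1) and 4.1 of \cite{Ca16}, which allow data other than \eqref{eq:data}.

\begin{thm}\label{thm:other}
Let $f_0\in\PP_2(\R^d)$ have zero momentum and energy $d$.
\begin{enumerate}[(1)]
\item If $F^N_0\in\Psym(\SN)$ is $f_0$-chaotic and $H(F^N_0|\gamma^N)=O(N)$, then for every $t>0$ the sequence $F^N_t$ is $f_t$-chaotic and $N^{-1}H(F^N_t|\gamma^N)\to H(f_t|\gamma)$.
\item Let $f_0\in\PP_4$ and $F^N_0\in\Psym(\R^{dN})$. Let $\varphi=\varphi_1\otimes\dots\otimes\varphi_\ell$, with $\ell\le N$, $\varphi_j\in C^4_b$ and $\|\varphi_j\|_\infty=1$. Then
\[
\sup_{t\ge0}\big|\ps{\Pi_\ell F^N_t-f_t^{\otimes\ell}}\varphi\big|\le\frac{C\ell^2}N\,[\varphi]_2+2\ell\,[\varphi]_1\int W_2(\mu_V,f_0)\,F^N_0(dV),
\]
where $[\varphi]_1=\max_j\|\nabla\varphi_j\|_\infty$ and $[\varphi]_2=\max_{i\ne j}\|\varphi_i\|_{C^4}\|\varphi_j\|_{C^4}$. For $\ell=1$ we set $[\varphi]_2=\|\varphi_1\|_{C^4}$.
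\end{enumerate}
\end{thm}

Entropically chaotic data, as defined in \cite{Ca15}, satisfy the hypothesis of (1). The norm $\int(1+|\xi|^6)|\hat\phi(\xi)|\,d\xi$ used in \cite{Ca16} controls the $C^4$ norm in (2).

Both parts use the following representation. Since
\[
L_T=\sum_{\alpha<\beta}(J_{\alpha\beta}v\cdot\nabla)^2+\bar T:\nabla^2-(d-1)v\cdot\nabla,
\]
a centred solution of \eqref{eq:landau}, of any energy, is the law of
\begin{equation}\label{eq:explicit}
y_t=e^{-(d-1)t}O_t\Big(y_0+\int_0^te^{(d-1)s}O_s^{-1}(2\bar T_s)^{1/2}dB_s\Big).
\end{equation}
Here $O_t\in SO(d)$ solves $dO_t=\sqrt2\sum J_{\alpha\beta}O_t\circ dB^{\alpha\beta}_t$ with $O_0=\Id$, and $y_0$, $O$, $B$ are independent. In particular $f_0\mapsto f_t$ is continuous for $W_2$.

We deduce Tanaka's well-known inequality for any two solutions in $\PP_2$:
\begin{equation}\label{eq:tanaka}
W_2(f_t,f'_t)\le W_2(f_0,f'_0).
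\end{equation}
Indeed, for data in $\PP_4$ not carried by a line, Lemma \ref{lem:coupling} applies to each solution after a translation and a dilation. Together with Lemma \ref{lem:rot}(i) it gives $\sqrt N\,W_2(f_t,f'_t)\le\sqrt N\,W_2(f_0,f'_0)+C(1+t)$, and we let $N\to\infty$. Such data are dense in $\PP_2$.

\begin{proof}[Proof of Theorem \ref{thm:other} (1)]
Let $V\sim F^N_0$ and $Y\sim f_0^{\otimes N}$. The measures $\mu_V$ and $\mu_Y$ converge weakly to $f_0$ in probability \cite{Sz}, and their energies converge to $d$ in $L^1$. Hence $\E W_2^2(\mu_V,\mu_Y)\to0$. Match the two configurations optimally, then relabel the pairs by a uniform random permutation. This coupling shows that $W_2(F^N_0,f_0^{\otimes N})=o(\sqrt N)$.

Approximating $f_0$ in $W_2$ by data to which Lemma \ref{lem:coupling} applies, and using \eqref{eq:tanaka}, we obtain $W_2(F^N_t,f_t^{\otimes N})=o(\sqrt N)$. In particular $F^N_t$ is $f_t$-chaotic. By Lemma \ref{lem:reg}, $I(F^N_t|\gamma^N)=O(N)$, and Lemma \ref{lem:ent} concludes.
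\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other} (2)]
We use the polynomial $\Phi(\mu)=\prod_j\ps\mu{\varphi_j}$, as in \cite{MM,Ca16}, and a backward equation, as in \cite{FLW}.

\smallskip\noindent{\it Step 1.}
Suppose that $V_0$ is deterministic, with $PV_0=V_0$ and $M_4(\mu_{V_0})\le M_4(f_0)$. Let $\nu_t$ solve \eqref{eq:landau} with datum $\mu_{V_0}$, and let $T_t$ be its covariance. Set
\[
D_t=T(V_t)-T_t,\qquad\Delta_t(\phi)=\ps{\mu_{V_t}-\nu_t}\phi .
\]
By \eqref{eq:empirical} and \eqref{eq:moments}, $\E M_4(\mu_{V_t})\le C$, and $D_t$ is traceless with drift $-4dD_t$. By \eqref{eq:XT}, its expected quadratic variation grows at a rate at most $C/N$. Hence $\E D_t=0$ and $\E|D_t|^2\le C/N$.

For $s\le t$ let $\phi_s(v)=\E[\phi(y_t)\,|\,y_s=v]$, where $y$ is the Markov process \eqref{eq:explicit} associated with $\nu$. Then $\partial_s\phi_s+L_{T_s}\phi_s=0$ and $\|\nabla^r\phi_s\|_\infty\le e^{-r(d-1)(t-s)}\|\nabla^r\phi\|_\infty$. It\^o's formula and \eqref{eq:empirical} give
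\[
\Delta_t(\phi)=\mathcal M_t-\int_0^tD_s:\ps{\mu_{V_s}}{\nabla^2\phi_s}\,ds ,
\]
where $\mathcal M$ is a martingale starting from zero. Since $\Gamma(\ps{\mu_V}{\phi_s})\le4N^{-1}\|\nabla\phi_s\|_\infty^2\tr T(V)$, we have $\E\mathcal M_t^2\le C\|\nabla\phi\|_\infty^2/N$. It follows that $\E\Delta_t(\phi)^2\le C\|\phi\|_{C^2}^2/N$. Using this bound and $\E D_s=0$, we also get
\[
|\E\Delta_t(\phi)|=\Big|\int_0^t\E\big[D_s:\Delta_s(\nabla^2\phi_s)\big]ds\Big|\le C\|\phi\|_{C^4}/N .
\]
Taylor's formula for the product of $\ell$ numbers in $[-1,1]$ then yields
\[
|\E\Phi(\mu_{V_t})-\Phi(\nu_t)|\le\sum_j|\E\Delta_t(\varphi_j)|+\sum_{i<j}\E|\Delta_t(\varphi_i)\Delta_t(\varphi_j)|\le C\ell^2[\varphi]_2/N .
\]

\noindent{\it Step 2.}
Let $V\in\R^{dN}$ be arbitrary and $\delta=W_2(\mu_V,f_0)$. An optimal plan splits $f_0=\frac1N\sum_if^i$, where the probability measure $f^i$ is sent to $v_i$. Let $v'_i$ be the mean of $f^i$. Then $V'$ satisfies the assumptions of Step 1, by Jensen's inequality, and
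\[
N^{-1}|V-V'|^2+W_2^2(\mu_{V'},f_0)\le\delta^2 .
\]
Thus $W_2(\mu_{R_tV},\mu_{R_tV'})\le\delta$. By \eqref{eq:tanaka}, the solution $\nu_t$ starting from $\mu_{V'}$ satisfies $W_2(\nu_t,f_t)\le\delta$. Since $\Phi$ is $\ell[\varphi]_1$-Lipschitz for $W_2$,
\[
|\E\Phi(\mu_{R_tV})-\Phi(f_t)|\le C\ell^2[\varphi]_2/N+2\ell[\varphi]_1\delta .
\]
We integrate this against $F^N_0(dV)$. It remains to note that, by symmetry,
\[
\Big|\ps{\Pi_\ell F^N_t}\varphi-\int\Phi(\mu_V)\,F^N_t(dV)\Big|\le\frac{\ell^2}N,
\]
because $\ell$ independent uniform indices in $\{1,\dots,N\}$ fail to be distinct with probability at most $\ell^2/(2N)$.
\end{proof}

\end{document}
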